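\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[totalwidth=14cm,totalheight=21cm,hmarginratio=1:1]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{thm}[deff]{Theorem}
\newtheorem{lemma}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{claim}[deff]{Claim}
\newtheorem{bigthm}{Theorem}
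\renewcommand{\thebigthm}{\Alph{bigthm}}

\begin{document}

\title[Instability of discrete $p$-adic representations]{Instability of discrete $p$-adic representations\\ via cores in buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, among the representations of a closed surface group into any reductive $p$-adic group of rank at most two, the discrete and faithful ones are nowhere dense. Thus no higher Teichm\"uller space of rank two has a $p$-adic counterpart. In a simple $p$-adic group of any rank $r\geq 2$, we bound the dimension of a family of discrete, faithful, Zariski dense representations of the fundamental group of a closed aspherical $r$-manifold, and we show that these representations act minimally on the flag variety. The proofs use a subcomplex of the Bruhat--Tits building which plays the role of the core of a product of trees.
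\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a closed orientable surface of genus at least two. Higher Teichm\"uller theory starts from the fact that, for certain real Lie groups, entire components of the space of representations of $\pi_1(S)$ are discrete and faithful. At infinity, these representations degenerate to actions on Euclidean buildings \cite{Par12}. In rank two the building has the same dimension as the surface, and one can often see the surface inside it. For $\PSL(2,\R)\times\PSL(2,\R)$, Martone, Ouyang and Tamburelli \cite{MOT} describe the boundary of the maximal component by cores of products of two trees. When the two dual laminations fill, the core is the universal cover of a half-translation surface and the action on the building is metrically proper. They conjecture a similar picture for the other groups of rank two, and Loftin, Tamburelli and Wolf \cite{LTW} find the corresponding flat surfaces for $\SL(3,\R)$.

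These limiting buildings are not locally finite. It is natural to ask whether the same geometry can be carried by the building of a $p$-adic group, and so produce a $p$-adic higher Teichm\"uller space. Since $p$-adic representation spaces are totally disconnected, the least one would ask of such a space is to be a non-empty open set of discrete and faithful representations. For punctured surfaces, Schottky groups give open sets of this kind, and Parreau's invariant flat complexes \cite{Par22} make sense over any ultrametric field. For closed surfaces, Ihara's theorem \cite{Iha} excludes rank one, so that rank two is the first case to consider. Our first main result settles it.

\begin{bigthm}\label{thm:A}
Let $k$ be a finite extension of $\Qp$ and let $\bG$ be a connected reductive $k$-group of $k$-rank at most two. The discrete and faithful representations form a closed, nowhere dense subset of $\Hom(\pi_1(S),\bG(k))$.
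\end{bigthm}

This covers $\SL_2\times\SL_2$, $\SL_3$, $\mathrm{Sp}_4$, $\mathrm{G}_2$ and all the non-split groups of rank two. It shows that no criterion which survives small deformations, such as ping-pong with compact open sets or a local-to-global principle, can produce a discrete surface subgroup in one of them. We do not know whether the closed set in Theorem \ref{thm:A} is always empty.

What matters in Theorem \ref{thm:A} is that the group and the building have the same dimension, and the phenomenon occurs in every rank. From now on we regard all groups as $\Qp$-groups by restriction of scalars, and we take Zariski closures and dimensions over $\Qp$. We write $G=\bG(\Qp)$, we denote its Lie algebra by $\fg$, and we let $\F=G/P$ be its flag variety, where $P$ is a minimal parabolic subgroup.

\begin{bigthm}\label{thm:B}
Let $\bG$ be almost simple of rank $r\geq2$ and let $\Gamma$ be the fundamental group of a closed aspherical $r$-manifold. Let $\rho_t\colon\Gamma\to G$ be an analytic family of discrete and faithful representations, with $t$ in a ball of $\Qp^d$ and $\rho_0$ Zariski dense. Then the derivative $\Qp^d\to H^1(\Gamma,\fg)$ of the family at $t=0$ has rank less than $\dim\F$.
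\end{bigthm}

Note that the bound does not depend on the manifold. The same method determines the dynamics of a single discrete subgroup on the flag variety. Recall that the homological dimension $\hd\Gamma$ of a torsion-free discrete subgroup of $G$ is at most the rank of $\bG$.

\begin{bigthm}\label{thm:C}
Let $\bG$ be almost simple of rank $r\geq2$ and let $\Gamma<G$ be discrete and torsion-free with $\hd\Gamma=r$. Then $\Gamma$ acts minimally on $\F$, or it contains a subgroup of homological dimension $r$ which is not Zariski dense. In particular, $\Gamma$ acts minimally on $\F$ in each of the following cases:
\begin{enumerate}
\item $\Gamma$ is Zariski dense and is the fundamental group of a closed aspherical $r$-manifold;
\item $G=\SL(r+1,\Qp)$ and $\Gamma$ does not contain $\Z^2$.
\end{enumerate}
\end{bigthm}

For instance, if $n\geq3$, a torsion-free discrete hyperbolic subgroup of $\SL(n,\Qp)$ which preserves a non-empty proper closed set of flags has homological dimension at most $n-2$.

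The proofs go as follows. A top-dimensional homology class is supported on a subcomplex of the building without free faces, which we call a \emph{core}. A core contains many periodic geodesics parallel to a wall. Each of them has a transverse tree, and passing from one geodesic to the next identifies these trees. This defines a holonomy with values in a group of rank one, whose elements are limits of elements of $\Gamma$. The inverses of these elements are also limits, because in a $p$-adic group every element with a fixed point has powers converging to the identity. This is what fails for the buildings at the boundary of a real character variety. We then prove that the holonomy is as large as possible, even to first order in the parameter $t$. Theorem \ref{thm:C} follows quickly. For Theorems \ref{thm:A} and \ref{thm:B}, we use the holonomy to move the attracting flags of two elements down through the Bruhat cells, one wall at a time, until they coincide.

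\subsection*{Historical remarks}
Fisher, Larsen, Spatzier and Stover \cite{FLSS} raised the problem of proper actions of surface groups on products of locally finite trees; see \cite{But,Tso} for recent related work. Douba, Kubrak and Tsouvalas \cite{DKT} use ping-pong to embed $\Z^2*\Z$ discretely in $\SL(3,k)$. Their groups satisfy the second alternative of Theorem \ref{thm:C}. Dey and Hurtado \cite{DH} give criteria for subgroups of $\SL(3,\R)$ to act minimally on flags. Obstructions to structural stability go back to Sullivan \cite{Sul}, and Glasner \cite{Gla} studies related questions for $\PSL_2$ over non-archimedean local fields.

Several of our tools are borrowed. The notion of core is modelled on Guirardel's \cite{Gui}. The recurrence argument in Lemma \ref{lm:closing} is a finite version of the invariant measure of Ballmann and Brin \cite{BB}. For cocompact lattices of $\widetilde A_2$-buildings, Bader, Caprace and L\'ecureux \cite{BCL} relate singular geodesics to the projectivities of the transverse trees. Here the subcomplex need not be convex or thick, and Zariski density replaces the transitivity properties of the full group of projectivities.

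\section{Background}

\subsection{$p$-adic groups}\label{ss:groups}
An element $g$ of a $p$-adic algebraic group is \emph{elliptic} if it generates a relatively compact subgroup. Equivalently, its eigenvalues in a faithful algebraic representation have absolute value one. This condition is open and closed, and it implies $g^{j!}\to1$ as $j\to\infty$. Since compact open subgroups exist, a representation of a torsion-free group is discrete and faithful if and only if no non-trivial element has elliptic image. In particular, the discrete and faithful representations form a closed set.

We will use the following known results.
\begin{enumerate}
\item If $\bM$ is adjoint and simple of positive rank, every unbounded open subgroup of $M$ contains the subgroup $M^+$ generated by the unipotent elements \cite{Pra}. The group $M^+$ is transitive on the flag variety of $M$.
\item An algebraic subgroup of a connected reductive group with non-trivial unipotent radical lies in a proper parabolic $\Qp$-subgroup \cite{BoT}.
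\item Let $\Gamma$ be Zariski dense in a connected semisimple group. If $\Gamma$ has a proximal element in each of finitely many irreducible representations, then some element of $\Gamma$ is proximal in all of them \cite[\S3]{Ben}.
\end{enumerate}

\subsection{Buildings, pencils and frames}\label{ss:frames}
Until the end of Section \ref{sec:hol}, $\bG=\bG_1\times\dots\times\bG_l$ is a connected adjoint semisimple group of rank $r\geq2$, whose simple factors $\bG_i$ have positive rank. We write $\F=\F_1\times\dots\times\F_l$. The group $G$ acts properly on its Bruhat--Tits building $X$, a locally finite CAT(0) complex of dimension $r$. We refer to \cite{BrT} for the standard facts recalled here. The cells of dimension $r$ and $r-1$ are called \emph{alcoves} and \emph{panels}. A \emph{lattice direction} on an alcove is a constant vector field given, in an apartment, by a non-zero translation of the affine Weyl group.

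Fix a simple restricted root $\alpha$. Let $\bP_\alpha=\mathbf{L}\mathbf{N}$ be the standard parabolic subgroup whose Levi factor $\mathbf L$ has $\alpha$ as its only simple root. Let $\bM$ be the adjoint simple quotient of $\mathbf L$ of rank one, $\fm$ its Lie algebra, $T$ its tree and $\partial T$ its flag variety. The fibers of the projection
\[
q\colon\F\to G/P_\alpha
\]
are the \emph{$\alpha$-pencils}. Any two flags are joined by a finite chain of pencils, for varying $\alpha$.

Let $\mathbf Q$ be the kernel of $\bP_\alpha\to\bM$. A \emph{frame} is a point of $(\bG/\mathbf Q)(\Qp)$. Frames form a principal $M$-bundle over $G/P_\alpha$, with $G$ acting on the left and $M$ on the right. A frame $x$ parametrizes the corresponding pencil by a map $z\mapsto x\cdot z$ from $\partial T$ to $\F$, and $(xm)\cdot z=x\cdot(mz)$.

The apartments of the maximal split tori of $\mathbf L$ form a convex subcomplex $T\times\R^{r-1}$ of $X$, which meets every $N$-orbit exactly once. Retracting along $N$ and projecting to the first factor gives a $P_\alpha$-equivariant map $X\to T$. Hence each frame $x$ determines a map
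\[
\varphi_x\colon X\to T,\qquad \varphi_{\gamma xm}=m^{-1}\circ\varphi_x\circ\gamma^{-1}\quad(\gamma\in G,\ m\in M).
\]

\subsection{Singular elements}\label{ss:singular}
Fix a translation $v$ of the affine Weyl group with $\alpha(v)=0$ and $\beta(v)>0$ for the other simple roots $\beta$. It is non-zero because $r\geq2$. We call $g\in G$ \emph{$\alpha$-singular} if it translates a geodesic line of $X$ by a positive amount in a direction of type $v$. The stabilizers of the forward and backward endpoints of this axis are opposite parabolic subgroups $g^+\in G/P_\alpha$ and $g^-$. Let $N_g^\pm$ be their unipotent radicals and $L_g$ their intersection. Conjugation by $g$ contracts $N_g^-$ and expands $N_g^+$, and $g$ acts on the frames over $g^+$ by an elliptic element of $M$.

The lines parallel to the axis fill a convex subcomplex $X_g\cong T\times\R^{r-1}$. For a frame $x$ over $g^+$, the map $\varphi_x$ is the first projection on $X_g$. If a panel of $X_g$ is parallel to the axis, then \emph{all} the alcoves containing it lie in $X_g$. Indeed, the only roots vanishing on $v$ are the multiples of $\alpha$, so these alcoves are permuted transitively by the group generated by root subgroups of $L_g$.

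Say that a frame or a flag $x$ is \emph{opposite} to $g^-$ if its image in $G/P_\alpha$ is. There is then a unique $n\in N_g^-$ such that $nx$ lies over $g^+$, and we set
\[
\Pi_g\,x=nx.
\]
This map commutes with the right action of $M$. Writing $g^ax=(g^an^{-1}g^{-a})\,g^a\Pi_gx$, we see that
\begin{equation}\label{eq:limit}
g^a\longrightarrow\Pi_g\qquad\text{as $j\to\infty$, for $a$ a positive multiple of $j!$},
\end{equation}
uniformly in $a$ and on compact sets.

We call $a\in G$ \emph{regular} if it has an attracting fixed point $a^+$ in $\F$. Its basin of attraction is the set of flags opposite to the repelling flag $a^-$. An element is regular if it is proximal in the fundamental representation attached to each simple root. An $\alpha$-singular element is proximal in those attached to the simple roots $\beta\neq\alpha$.

\subsection{Analytic families}\label{ss:families}
By a \emph{ball} $B$ we mean a closed ball about $0$ in $\Qp^d$, and analytic means locally given by convergent power series. We allow $d=0$. A sequence of analytic maps $f_j$ from $B$ to a $p$-adic manifold \emph{converges} to $f$ if every point of $B$ has a polydisc around it on which, in a chart, $f$ and almost all $f_j$ are convergent power series and $f_j\to f$ in the Gauss norm. Convergence is preserved by restriction and by composition with analytic maps, which may depend on $t\in B$. By Hensel's lemma, if $f$ meets a submanifold transversely at some point, then so does $f_j$ for large $j$.

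Let $m\colon B\to M$ be analytic with $m(0)$ elliptic. On a smaller ball, some power of $m$ is a matrix of power series congruent to $1$ modulo $p^2$ in the Gauss norm. Therefore
\begin{equation}\label{eq:recurrence}
m^{j!}\longrightarrow1\quad\text{on a smaller ball.}
\end{equation}

An \emph{analytic family} of representations $\rho_t\colon\Gamma\to G$ is one for which every map $t\mapsto\rho_t(\gamma)$ is analytic. Differentiating at $0$ gives linear maps
\[
\kappa_i\colon\Qp^d\to H^1(\Gamma,\fg_i).
\]
They do not change if we conjugate the family by an analytic map $c\colon B\to G$ with $c(0)=1$. Their kernels do not change if we pass to a subgroup of finite index. The group $\Gamma$ acts on analytic frames and analytic flags, that is, on analytic maps from $B$ to the space of frames or to $\F$, by $(\gamma x)(t)=\rho_t(\gamma)x(t)$.

\begin{lemma}\label{lm:family}
Suppose that $\rho_0(g)$ is $\alpha$-singular. On a small ball, $g^\pm$ and $\Pi_g$ extend analytically in $t$, in such a way that $g^{j!}x\to\Pi_gx$ for every analytic frame or flag $x$ which is everywhere opposite to $g^-$. Similarly, if $\rho_0(a)$ is regular, then on a small ball $\rho_t(a)$ is regular, $a^\pm$ are analytic, and $a^j\sigma\to a^+$ for every analytic flag $\sigma$ which is everywhere opposite to $a^-$.
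\end{lemma}

\begin{proof}
The map $(n^-,n^+,y)\mapsto(n^-n^+)y(n^-n^+)^{-1}$ from $N_g^-\times N_g^+\times L_g$ to $G$ is a local diffeomorphism at $(1,1,\rho_0(g))$, since $\Ad\rho_0(g)$ does not have the eigenvalue $1$ on the Lie algebras of $N_g^\pm$. After an analytic conjugation we may thus assume that $\rho_t(g)\in L_g$, and take $g^\pm$ and $\Pi_g$ constant. On a small ball, some power of $\Ad\rho_t(g)$ has Gauss norm less than one on the Lie algebra of $N_g^-$. Hence $g^jng^{-j}\to1$ for every analytic $n\colon B\to N_g^-$. By \eqref{eq:recurrence}, $g^{j!}\Pi_gx\to\Pi_gx$. The first statement follows as in \eqref{eq:limit}. The second is proved in the same way, with a minimal parabolic subgroup in place of $P_\alpha$.
\end{proof}

\section{Cores in buildings}

In this section $\Gamma<G$ is discrete and torsion-free, so that it acts freely on the cells of $X$.

\begin{deff}
A \emph{core} for $\Gamma$ is a non-empty $\Gamma$-invariant union $Y$ of closed alcoves such that
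\begin{enumerate}
\item $\Gamma$ has finitely many orbits of alcoves in $Y$;
\item any two alcoves of $Y$ are joined by a gallery in $Y$;
\item every panel of $Y$ lies in at least two alcoves of $Y$.
\end{enumerate}
\end{deff}

The model is the core of the product of the trees dual to two filling multicurves, which is the universal cover of a square-tiled surface \cite{Gui,MOT}. We do not require $Y$ to be convex, simply connected, or a manifold.

\begin{lemma}\label{lm:existence}
If $\hd\Gamma=r$, then some subgroup $\Gamma'<\Gamma$ with $\hd\Gamma'=r$ has a core. If $\Gamma$ is the fundamental group of a closed aspherical $r$-manifold, then $\Gamma'$ has finite index.
\end{lemma}

\begin{proof}
Let $E$ be a $\Gamma$-module with $H_r(\Gamma;E)\neq0$. As $\Gamma\backslash X$ is a classifying space, there is a non-zero $r$-cycle. This is an equivariant alternating function from oriented alcoves to $E$, supported on finitely many orbits, whose sum around each oriented panel vanishes. A panel therefore cannot lie in exactly one alcove of the support. Let $Y$ be a gallery-connected component of the support and $\Gamma'$ its stabilizer. Then $Y$ is a core for $\Gamma'$. The restriction of the function to $Y$ is a non-zero cycle for $\Gamma'$, and there are no $(r+1)$-cells, so $\hd\Gamma'=r$. Finally, a subgroup of infinite index in a Poincar\'e duality group of dimension $r$ has dimension less than $r$ \cite{Str}.
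\end{proof}

For the rest of the section, $Y$ is a core for $\Gamma$. It is also a core for every subgroup of finite index. We first show that it contains many periodic geodesics.

\begin{lemma}\label{lm:closing}
Let $A\neq A'$ be alcoves of $Y$ with a common panel $e$, and let $u$ be a lattice direction on $A$ pointing out of $A$ across $e$. There is a geodesic line in $Y$ which is translated by an element of $\Gamma$, avoids the cells of codimension at least two, and passes from $A$ to $A'$ in the direction $u$.
\end{lemma}

\begin{proof}
Passing to a subgroup of finite index, we assume that $\Gamma$ preserves the folding of $X$ onto a model alcove. In an apartment containing $A$, the line with direction $u$ through a generic point of $e$ avoids the cells of codimension at least two. It folds to a billiard trajectory in the model alcove, which is periodic because $u$ is a lattice direction.

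Consider the directed graph whose vertices are the oriented segments which cross an alcove of $Y$ and fold to a segment of this trajectory. Suppose such a segment ends on a panel contained in $b\geq2$ alcoves of $Y$. Join it to its straight continuation in each of the other $b-1$ alcoves by an edge of weight $1/(b-1)$. The weights leaving any vertex add up to one. So do the weights entering it, since a segment also has exactly one backward continuation in each of the other alcoves at its initial panel.

The quotient of this graph by $\Gamma$ is finite and has the same property. Hence the total weight leaving any set of vertices equals the total weight entering it. Applying this to the set of vertices reachable from the end of a given edge, we see that every edge lies on a directed cycle. Choose a cycle through an edge which passes from $A$ to $A'$ in the direction $u$. It lifts to a periodic local geodesic of $X$, which is a geodesic line because $X$ is CAT(0).
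\end{proof}

Fix $\alpha$ and $v$ as in Section \ref{ss:singular}. A \emph{state} is a pair $(A,u)$ formed by an alcove of $Y$ and a lattice direction of type $v$ on it. If $A'$ is another alcove of $Y$ sharing a panel with $A$, then $u$ extends to a constant vector field on an apartment containing both. The resulting state on $A'$ is \emph{adjacent} to $(A,u)$. An $\alpha$-singular element $g$ \emph{carries} $(A,u)$ if $A\subset X_g$ and $u$ points along the lines parallel to the oriented axis of $g$.

\begin{lemma}\label{lm:carry}
Every state, and every pair of adjacent states, is carried by some $\alpha$-singular element of $\Gamma$.
\end{lemma}

\begin{proof}
If the direction of two adjacent states is transverse to their common panel, apply Lemma \ref{lm:closing}. Every direction is transverse to some panel of its alcove, so every state is carried. If the direction is parallel to the common panel, an element carrying one of the two states carries the other, by Section \ref{ss:singular}.
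\end{proof}

The next lemma identifies the transverse trees of two elements carrying the same state.

\begin{lemma}\label{lm:transport}
Suppose that $g$ and $g'$ both carry $(A,u)$, and let $x$ be a frame over $g'^+$. Then $x$ is opposite to $g^-$, and $\varphi_{\Pi_gx}=\varphi_x$ on $A$.
\end{lemma}

\begin{proof}
Let $y$ be an interior point of $A$, and let $c$ and $c'$ be the lines through $y$ parallel to the axes of $g$ and $g'$. They agree near $y$. Hence the backward half of $c$ followed by the forward half of $c'$ is a geodesic line $c''$, and $g'^+$ is opposite to $g^-$. Let $n\in N_g^-$ send $g'^+$ to $g^+$. Since $g^jng^{-j}\to1$, the element $n$ fixes a backward ray of $c$. The lines $nc''$ and $c$ thus have the same endpoints and share a ray, so they coincide as parametrized lines. It follows that $ny=y$, and $\varphi_{nx}(y)=\varphi_x(n^{-1}y)=\varphi_x(y)$.
\end{proof}

\section{Holonomy of a core}\label{sec:hol}

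We now make the following assumption, which passes to subgroups of finite index.
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\text{$\Gamma<G$ is discrete, torsion-free and Zariski dense,}\\
\text{it projects injectively to each $G_i$, and it has a core $Y$.}
\end{gathered}
\end{equation}
Let $\rho_t$ be an analytic family such that $\rho_0$ is the inclusion. Fix a simple root $\alpha$, and let $\bG_i$ be the factor to which it belongs.

For analytic frames $x,y$ on a ball $B$, write $x\succeq y$ if $y$ belongs to the smallest set of analytic frames on $B$ which contains $x$, is $\Gamma$-invariant, and is closed under limits. When $d=0$ this just says that $y\in\overline{\Gamma x}$. The relation is transitive. It is preserved by restriction to a smaller ball and by right multiplication by an analytic map $B\to M$. Consequently, the maps $m$ with $x\succeq xm$ form a semigroup which is closed under limits. The goal of this section is to show that this semigroup is large.

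\begin{prop}\label{prop:holonomy}
Let $V\subset\Qp^d$ be a subspace on which $\kappa_i$ is injective. There are an $\alpha$-singular element $g\in\Gamma$, a ball $B$, an analytic frame $x$ on $B$ over $g^+$, and a group $U$ of analytic maps $B\to M$, such that $x\succeq xu$ for all $u\in U$ and, for every $t\in B$,
\begin{enumerate}
\item the group $\{u(t):u\in U\}$ contains $M^+$;
\item for each non-zero $\xi\in V$, the derivatives $\partial_\xi u(t)$ of the elements $u\in U$ with $u(t)=1$ span $\fm$.
\end{enumerate}
\end{prop}

Until the last step of the proof we work with germs at $t=0$. For germs, $x\succeq y$ means that the relation holds on some ball. We write $x\sim y$ if $x\succeq y$ and $y\succeq x$. For any $x$, the germs $u$ with $x\sim xu$ form a group.

\begin{lemma}\label{lm:reverse}
Let $x$ be a germ of an analytic frame.
\begin{enumerate}
\item If $x\succeq xm$ and $m(0)$ is elliptic, then $x\sim xm$.
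\item If $g,g'\in\Gamma$ carry a common state and $x$ lies over $g^+$, then $x\sim\Pi_{g'}x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $xm\succeq xm^j$ for all $j\geq1$, and $xm^{j!}\to x$ by \eqref{eq:recurrence}. In (2), Lemmas \ref{lm:family} and \ref{lm:transport} give
\[
x\succeq\Pi_{g'}x\succeq\Pi_g\Pi_{g'}x=xm
\]
for some germ $m$. At $t=0$ we have $\varphi_{xm}=\varphi_x$ on the alcove of the common state. Thus $m(0)$ fixes a point of $T$, and (1) applies.
\end{proof}

\begin{lemma}\label{lm:hyperbolic}
There is an element $g_0\in\Gamma$ carrying a state, with the following property. For every germ $x$ over $g_0^+$ there is a germ $h$ such that $x\sim xh$ and $h(0)$ is not elliptic.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lm:closing} to a lattice direction which is not parallel to any wall. We obtain a line $c$ crossing a gallery $(A_j)_{j\in\Z}$ of $Y$, and an element $\gamma\in\Gamma$ with $\gamma c(s)=c(s+\tau)$ and $\gamma A_j=A_{j+n}$, where $\tau,n>0$. Choose a state on $A_0$ and continue it to a sequence of adjacent states $s_j$ on the $A_j$. Continuation is a bijection between the finite sets of states on consecutive alcoves. After replacing $\gamma$ by a power, we therefore have $\gamma s_j=s_{j+n}$. By Lemma \ref{lm:carry} we can choose $g_j\in\Gamma$ carrying $s_{j-1}$ and $s_j$, with $g_{j+n}=\gamma g_j\gamma^{-1}$.

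Set $x_0=x$ and $x_j=\Pi_{g_j}x_{j-1}$ for $j\geq1$. Then $x_n=\gamma xh$ for some germ $h$, and $x_{j+n}=\gamma x_jh$ for all $j\geq0$. Lemma \ref{lm:reverse} gives $x\sim x_n\sim xh$.

Now let $t=0$. By Lemma \ref{lm:transport}, $\varphi_{x_j}=\varphi_{x_{j-1}}$ on $A_{j-1}$. Hence there is a path $f$ in $T$, defined on a half-line, which equals $\varphi_{x_j}\circ c$ while $c$ is in $A_{j-1}\cup A_j$. This part of $c$ is a geodesic of $X_{g_j}\cong T\times\R^{r-1}$ which is not tangent to the second factor. So $f$ is a local geodesic with constant non-zero speed, hence a geodesic ray. It satisfies $f(s+\tau)=h(0)^{-1}f(s)$, so $h(0)$ has an unbounded orbit.
\end{proof}

Fix such an element $g_0$. After an analytic conjugation of the family, we may assume that $g_0^\pm$ do not depend on $t$, and we let $x$ be a constant frame over $g_0^+$. Choose a basis of $\fm$, and let $K<M$ be the compact open subgroup defined by $\Ad m\equiv1\pmod{p^2}$. Define
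\[
U_0=\{u\ :\ x\sim xu,\ u(0)\in K\}.
\]
For an algebraic group $\bH$, let $J\bH=\mathfrak h\rtimes\bH$ be its tangent group. An analytic map $u$ with values in $H$ has a first jet $j_\xi u\in JH$ at $t=0$ in the direction $\xi$, and $j_\xi$ is a homomorphism.

\begin{lemma}\label{lm:dense}
The values $u(0)$, $u\in U_0$, are Zariski dense in $\bM$. If $\kappa_i(\xi)\neq0$, then $j_\xi U_0$ is Zariski dense in $J\bM$.
\end{lemma}

\begin{proof}
We prove the second statement. The first is obtained by the same argument with $\bG_i$ and $\bM$ in place of their tangent groups.

Let $\mathcal S$ be the connected component, for the adjacency relation, of a state carried by $g_0$. Since $Y$ is gallery-connected, every component contains a state on a given alcove. There are thus finitely many components, and the stabilizer $\Gamma_0$ of $\mathcal S$ has finite index in $\Gamma$. Let $\mathcal G$ be the set of $\alpha$-singular elements of $\Gamma$ which carry a state of $\mathcal S$. It is invariant under conjugation by $\Gamma_0$. Call a sequence in $\mathcal G$ a \emph{chain} if consecutive terms carry a common state. By Lemma \ref{lm:carry}, any two elements of $\mathcal G$ are joined by a chain.

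Let $\theta\colon\Gamma\to JG_i$ send $\gamma$ to the jet in the direction $\xi$ of the $i$-th component of $\rho_t(\gamma)$. The Zariski closure of $\theta(\Gamma_0)$ surjects onto $\bG_i$, so it meets $\fg_i$ in an ideal. If this ideal were zero, the closure would be the graph of an algebraic cocycle of $\bG_i$. Such a cocycle is a coboundary, contradicting $\kappa_i(\xi)\neq0$. Hence $\theta(\Gamma_0)$ is Zariski dense in $J\bG_i$.

For $g\in\mathcal G$, let $\bH_g$ be the identity component of the Zariski closure of $\langle\theta(g)\rangle$. Its image in $\bG_i$ is non-trivial, because $\Gamma$ injects into $G_i$. The groups $\bH_g$ generate a closed connected subgroup, equal to a product of finitely many of them \cite[Proposition 2.2]{Bor}. This subgroup is normalized by $\theta(\Gamma_0)$, so it is normal in $J\bG_i$. It therefore surjects onto $\bG_i$, and taking commutators with $\fg_i$ shows that it is all of $J\bG_i$. Inserting additional factors, we find a chain $g_0,g_1,\dots,g_n,g_0$ with
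\begin{equation}\label{eq:product}
\bH_{g_n}\cdots\bH_{g_1}=J\bG_i.
\end{equation}

Define a germ $e$ by $\Pi_{g_0}\Pi_{g_n}\cdots\Pi_{g_1}x=xe$. By Lemma \ref{lm:reverse}, $x\sim xe$. Fix a large integer $j$ and let
\[
D=\{g_n^{a_n}\cdots g_1^{a_1}\ :\ a_1,\dots,a_n\text{ are positive multiples of }j!\}.
\]
By \eqref{eq:limit}, for every $\gamma\in D$ the frame $\gamma x$ is opposite to $g_0^-$ at $t=0$, and the germ $m_\gamma$ defined by $\Pi_{g_0}\gamma x=xm_\gamma$ satisfies $e(0)^{-1}m_\gamma(0)\in K$. We have $x\succeq xm_\gamma\sim xe^{-1}m_\gamma$, so Lemma \ref{lm:reverse} gives $e^{-1}m_\gamma\in U_0$.

It remains to see that the jets $j_\xi m_\gamma$, $\gamma\in D$, are Zariski dense. For large $j$, the positive powers of $\theta(g_b)^{j!}$ are Zariski dense in $\bH_{g_b}$ for $1\leq b\leq n$. By \eqref{eq:product}, $\theta(D)$ is Zariski dense in $J\bG_i$. On the other hand $m_\gamma(t)=\mu(\rho_t(\gamma))$, where $\mu$ is the projection
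\[
N_{g_0}^-L_{g_0}N_{g_0}^+\to L_{g_0}\to M
\]
determined by $x$. The map $\mu$ is a smooth surjective morphism of varieties, defined on a Zariski open subset of $\bG$, and it depends only on the $i$-th component. Its tangent map is thus a dominant rational map from $J\bG_i$ to $J\bM$, and it sends $\theta(\gamma)$ to $j_\xi m_\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:holonomy}]
Take $g=g_0$ and $x$ as above. Let $\mathfrak u$ be the vector space spanned by the $\fm$-valued germs $\log u$, for $u\in U_0$. It is invariant under conjugation by $U_0$. By Lemma \ref{lm:dense}, its values at $0$ form a non-zero ideal of the simple Lie algebra $\fm$, hence all of $\fm$. Likewise, for non-zero $\xi\in V$, the space $j_\xi\mathfrak u$ is an ideal of the Lie algebra $\fm\rtimes\fm$ of $JM$ which surjects onto $\fm$. Taking brackets with the abelian ideal, we get $j_\xi\mathfrak u=\fm\rtimes\fm$.

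Choose $u_1,\dots,u_n\in U_0$ such that the first jets at $0$ of their logarithms span those of all elements of $\mathfrak u$. Let $h$ be given by Lemma \ref{lm:hyperbolic}. Since the projective space of $V$ is compact, there is a ball $B$ on which the following hold:
\begin{itemize}
\item $x\succeq xh^{\pm1}$ and $x\succeq xu_b$, and $\Ad u_b\equiv1\pmod{p^2}$ in the Gauss norm, for all $b$;
\item for all $t\in B$, the element $h(t)$ is not elliptic and the $\log u_b(t)$ span $\fm$;
\item for all $t\in B$ and all non-zero $\xi\in V$, the jets of the $\log u_b$ at $t$ in the direction $\xi$ span $\fm\rtimes\fm$.
\end{itemize}
For $z\in\Z_p$, the map $u_b^z$ is a limit of positive powers of $u_b$, so $x\succeq xu_b^z$. Let $U$ be the group generated by these maps and by $h$. Then $x\succeq xu$ for all $u\in U$.

Fix $t\in B$. The value at $t$ of $u_1^{z_1}\cdots u_n^{z_n}$, viewed as a function of $(z_1,\dots,z_n)$, is a submersion at the origin. So the values of $U$ at $t$ form an open subgroup of $M$. It is unbounded because it contains $h(t)$, and (1) follows from Section \ref{ss:groups}. In the same way, the jets of $U$ at $t$ in the direction $\xi$ form an open subgroup of $JM$. Its intersection with the kernel $\fm$ of $JM\to M$ is open in $\fm$, which gives (2).
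\end{proof}

\section{Minimality on the flag variety}

We first apply Proposition \ref{prop:holonomy} with $d=0$.

\begin{thm}\label{thm:minimal}
Let $\bG$ be as in Section \ref{ss:frames}. If $\Gamma$ satisfies \eqref{star}, then $\Gamma$ acts minimally on $\F$.
\end{thm}

\begin{proof}
Let $\Lambda\subset\F$ be a minimal non-empty closed invariant set. Fix a simple root $\alpha$, and let $g$, $x$ and $U$ be as in Proposition \ref{prop:holonomy}. By Zariski density, some flag of $\Lambda$ is opposite to $g^-$. By \eqref{eq:limit} its image $x\cdot z$ under $\Pi_g$ lies in $\Lambda$. For $u\in U$ we have $xu\in\overline{\Gamma x}$, hence $x\cdot(uz)\in\Lambda$. As $M^+$ is transitive on $\partial T$, the set $\Lambda$ contains a whole $\alpha$-pencil.

The union of the $\alpha$-pencils contained in $\Lambda$ is invariant, and it is closed because $q$ is an open map. It is therefore equal to $\Lambda$. This holds for every $\alpha$, and any two flags are joined by a chain of pencils, so $\Lambda=\F$.
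\end{proof}

In order to treat groups which are not Zariski dense, we need to know their Zariski closures.

\begin{lemma}\label{lm:closure}
Let $\bG$ be a connected reductive group of rank at most $r$, where $r\geq2$. Let $\Gamma<G$ be discrete and torsion-free, with $\hd\Gamma=r$ and with no subgroup $\Z^2$. Let $\bH$ be the identity component of its Zariski closure, let $\Gamma_0=\Gamma\cap H$, and let $\overline\bH$ be the product of the adjoint simple quotients of $\bH$ of positive rank. Then
\begin{enumerate}
\item $\overline\bH$ has rank $r$, the group $\bH$ is reductive, and $H\to\overline H$ is proper;
\item $\Gamma_0$ embeds discretely in $\overline H$ and projects injectively to each simple factor.
\end{enumerate}
\end{lemma}

\begin{proof}
We use twice that a discrete Zariski dense subgroup of an adjoint group has discrete normalizer. Indeed, the subgroup contains a finite set with trivial centralizer, and an element of the normalizer close to $1$ centralizes this set.

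Let $\chi\colon H\to\Z^n$ be given by the valuations of a basis of the $\Qp$-characters of $\bH$. An element of $\ker\chi$ with elliptic image in $\overline H$ is elliptic. To see this, note that its eigenvalues depend only on its image in the reductive quotient of $\bH$, and that this quotient maps properly to $\overline H\times\Z^n$. Hence $\Gamma_1=\Gamma_0\cap\ker\chi$ embeds discretely in $\overline H$. Its image is Zariski dense, since $\Gamma_1$ contains $[\Gamma_0,\Gamma_0]$. The image of $\Gamma_0$ normalizes it, so it is discrete too.

The kernel $Z$ of $\Gamma_0\to\overline H$ meets $\Gamma_1$ trivially. It therefore commutes with $\Gamma_1$. Now $\Gamma_1\neq1$, since otherwise $\Gamma_0$ would be free abelian of rank $r$. As $\Gamma$ contains no $\Z^2$, we get $Z=1$. So $\Gamma_0$ embeds discretely in $\overline H$, and $\overline\bH$ has rank at least $\hd\Gamma_0=r$, hence exactly $r$. A proper parabolic subgroup of $\bG$ contains no semisimple subgroup of rank $r$, so $\bH$ is reductive by Section \ref{ss:groups}. The kernel of $\bH\to\overline\bH$ is then reductive of rank zero, and (1) follows.

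Finally, suppose that the projection of $\Gamma_0$ to some simple factor has a non-trivial kernel $\Delta$. The Zariski closure $\bH'$ of $\Delta$ in $\overline\bH$ is a product of some but not all of the factors. The projection of $\Gamma_0$ to $H'$ normalizes $\Delta$, so it has discrete image. Since $\bH'$ has rank less than $r$, this projection is not injective. Its kernel commutes with $\Delta$ and meets it trivially, which produces a subgroup $\Z^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The group $\Gamma$ embeds discretely in the adjoint group, which has the same flag variety. Let $\Gamma'$ be given by Lemma \ref{lm:existence}. If $\Gamma'$ is Zariski dense, it satisfies \eqref{star}, so it acts minimally by Theorem \ref{thm:minimal}, and so does $\Gamma$. This proves the alternative. In case (1), $\Gamma'$ has finite index and is therefore Zariski dense. In case (2), Lemma \ref{lm:closure} shows that the Zariski closure of $\Gamma'$ contains a semisimple subgroup of $\SL_{r+1}$ of rank $r$. The root system $A_r$ has no proper subsystem of rank $r$, so $\Gamma'$ is again Zariski dense.
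\end{proof}

\section{Deformations and instability}

In this final section we prove Theorems \ref{thm:A} and \ref{thm:B}. Both follow from the next statement.

\begin{thm}\label{thm:unstable}
Let $\bG$ be as in Section \ref{ss:frames}, let $\Gamma$ satisfy \eqref{star}, and let $\rho_t$ be an analytic family such that $\rho_0$ is the inclusion. Assume that
\[
\operatorname{rank}\kappa_i\geq\dim\F_1+\dots+\dim\F_i\qquad\text{for }i=1,\dots,l.
\]
Then every neighborhood of $0$ contains a parameter $t$ for which $\rho_t$ is not discrete and faithful.
\end{thm}

\begin{proof}
For each $i$, choose a subspace $V_i\subset\Qp^d$ of dimension $\dim\F_1+\dots+\dim\F_i$ on which $\kappa_i$ is injective. For each simple root $\alpha$ of $\bG_i$, let $g_\alpha$, $x_\alpha$ and $U_\alpha$ be given by Proposition \ref{prop:holonomy} with $V=V_i$.

The group $\Gamma$ contains $\alpha$-singular elements for at least two roots $\alpha$. By Sections \ref{ss:groups} and \ref{ss:singular}, it contains a regular element $a$. After an analytic conjugation, we assume that $a^+$ does not depend on $t$. By Zariski density we can choose $\gamma_\alpha,\gamma'_\alpha\in\Gamma$ such that, at $t=0$, the flag $\gamma_\alpha a^+$ is opposite to $g_\alpha^-$ and the flag $\gamma_\alpha'\sigma_\alpha$ is opposite to $a^-$, where
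\[
\sigma_\alpha=\Pi_{g_\alpha}\gamma_\alpha a^+.
\]
Let $B$ be an arbitrarily small ball on which these conditions hold, as well as the conclusions of Lemma \ref{lm:family} and Proposition \ref{prop:holonomy}. We write $\sigma_\alpha=x_\alpha\cdot z_\alpha$ with $z_\alpha\colon B\to\partial T$ analytic.

Let $\mathcal C$ be the smallest set of analytic flags on $B$ which contains $a^+$, is $\Gamma$-invariant, and is closed under limits. Lemma \ref{lm:family} gives $\sigma_\alpha\in\mathcal C$. The analytic frames $y$ with $y\cdot z_\alpha\in\mathcal C$ form an invariant set which is closed under limits and contains $x_\alpha$. Therefore
\begin{equation}\label{eq:moves}
x_\alpha\cdot(uz_\alpha)\in\mathcal C\quad\text{for all }u\in U_\alpha,\qquad\text{and}\qquad a^j\gamma'_\alpha\sigma_\alpha\to a^+.
\end{equation}

For $w$ in the Weyl group, let $C_w\subset\F$ be the Bruhat cell of flags in position $w$ with respect to $a^+$. Thus $C_1=\{a^+\}$, and the cell of the longest element $w_0$ is open. Call $w$ \emph{attained} if some member of $\mathcal C$ meets $C_w$ transversely at some point of $B$. In this case some translate $\gamma a^+$ already does. Indeed, the analytic flags none of whose translates meets $C_w$ transversely form an invariant set which is closed under limits, by Section \ref{ss:families}. If this set contained $a^+$, it would contain $\mathcal C$.

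\begin{claim}\label{claim}
Let $s$ be the reflection in a simple root $\alpha$ of $\bG_i$. Suppose that $w$ is attained, that $ws$ is shorter than $w$, and that $\codim C_{ws}\leq\dim V_i$. Then $ws$ is attained.
\end{claim}

\begin{proof}[Proof of Claim]
Some $\gamma a^+$ meets $C_w$ transversely. By \eqref{eq:moves}, so does $\delta\sigma_\alpha$ at some point $t\in B$, where $\delta=\gamma a^j\gamma_\alpha'$ and $j$ is large.

Let $D=q(C_w)\subset G/P_\alpha$. Since $ws$ is shorter than $w$, we have $q^{-1}(D)=C_w\sqcup C_{ws}$, the cell $C_{ws}$ is the image of an analytic section of $q$ over $D$, and $C_w$ is its open complement in $q^{-1}(D)$. In particular
\[
\codim C_{ws}=\codim C_w+\dim\partial T.
\]
The map $q\circ\delta\sigma_\alpha$ is transverse to $D$ at $t$. Near $t$, the preimage of $D$ is therefore a submanifold $B'\subset B$ whose codimension equals that of $C_w$. The subspace $E=V_i\cap T_tB'$ satisfies
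\[
\dim E\geq\dim V_i-\codim C_w\geq\dim\partial T.
\]

Along $B'$, the section $C_{ws}$ has the form $\delta x_\alpha\cdot\zeta$ for an analytic map $\zeta\colon B'\to\partial T$. For $u\in U_\alpha$, the analytic flag $\delta x_\alpha\cdot(uz_\alpha)$ belongs to $\mathcal C$ and has the same image under $q$ as $\delta\sigma_\alpha$. It meets $C_{ws}$ transversely at $t$ provided that $u(t)z_\alpha(t)=\zeta(t)$ and that the linear map
\[
\Phi_u=d_t(uz_\alpha)-d_t\zeta\colon E\to T_{\zeta(t)}\partial T
\]
is surjective.

By Proposition \ref{prop:holonomy}(1), there are elements $u$ with $u(t)z_\alpha(t)=\zeta(t)$. Choose one for which $\Phi_u$ has maximal rank, and suppose that $\Phi_u$ is not surjective. By the bound on $\dim E$, its kernel contains a vector $\xi\neq0$. By Proposition \ref{prop:holonomy}(2), there is $u'\in U_\alpha$ with $u'(t)=1$ such that the linear map
\[
\Psi\colon E\to T_{\zeta(t)}\partial T,\qquad\Psi(\eta)=\partial_\eta u'(t)\cdot\zeta(t),
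\]
sends $\xi$ outside the image of $\Phi_u$. For every integer $n$ we have $\Phi_{u'^nu}=\Phi_u+n\Psi$. Restrict these maps to the sum of $\Qp\xi$ and a complement of $\ker\Phi_u$. A suitable minor of size $\operatorname{rank}\Phi_u+1$ is then a polynomial in $n$ with non-zero linear coefficient. Hence $\Phi_{u'^nu}$ has larger rank than $\Phi_u$ for some $n$, a contradiction.
\end{proof}

By Zariski density, $w_0$ is attained. Starting from $w_0$, we shorten the component in the Weyl group of $\bG_1$ one reflection at a time until it is trivial, then we do the same for $\bG_2$, and so on. While we work in $\bG_i$, the components in the later factors are still the longest elements. The cells involved thus have codimension at most $\dim\F_1+\dots+\dim\F_i$, and Claim \ref{claim} applies at every step. We conclude that $1$ is attained. In other words, there are $\gamma\in\Gamma$ and $t_*\in B$ such that the map $\gamma a^+\colon B\to\F$ takes the value $a^+$ at $t_*$ and is a submersion there.

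Let $b=\gamma a\gamma^{-1}$, whose attracting flag is $\gamma a^+$. If $a$ and $b$ commuted in $\Gamma$, then $\rho_t(a)$ would fix $(\gamma a^+)(t)$ for all $t\in B$. For $t$ near $t_*$ this flag is opposite to $a^-(t)$, so it would be equal to $a^+$. This is impossible for a submersion, so $[a,b]\neq1$.

On the other hand, $\rho_{t_*}(a)$ and $\rho_{t_*}(b)$ lie in the same minimal parabolic subgroup. A commutator in this subgroup is elliptic, because the derived group of its Levi factor is compact. Hence $\rho_{t_*}([a,b])$ is elliptic, and $\rho_{t_*}$ is not discrete and faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may replace $\bG$ by its adjoint group. By Lemma \ref{lm:existence}, a subgroup of finite index in $\rho_0(\Gamma)$ satisfies \eqref{star}. Restricting the family to this subgroup does not change the rank of its derivative, and the result follows from Theorem \ref{thm:unstable} with $l=1$.
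\end{proof}

For surface groups there are always enough deformations, even inside the Zariski closure.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Restriction of scalars changes neither the group of points nor the rank, so we assume $k=\Qp$. We saw in Section \ref{ss:groups} that the set of discrete and faithful representations is closed. Let $\rho$ be one of them, and identify $\Gamma=\pi_1(S)$ with its image. We must approximate $\rho$ by representations which are not discrete and faithful.

Apply Lemma \ref{lm:closure} with $r=2$, and keep its notation. The group $\overline\bH$ has one or two simple factors, with Lie algebras $\mathfrak h_i$ and flag varieties $\F_i$. If there are two, we order them so that $\dim\F_1\leq\dim\F_2$. By Lemmas \ref{lm:existence} and \ref{lm:closure}, some subgroup $\Gamma'$ of finite index in $\Gamma_0$ satisfies \eqref{star} in $\overline H$.

Let $\bH^{\mathrm{is}}$ be the product of the almost simple factors of $\bH$ of positive rank. It is normalized by $\Gamma$, and its Lie algebra is $\mathfrak h^{\mathrm{is}}=\bigoplus_i\mathfrak h_i$. Multiply the images of the $2n$ standard generators of $\Gamma$ by elements of $H^{\mathrm{is}}$, where $n$ is the genus of $S$. Evaluating the surface relator gives an analytic map $(H^{\mathrm{is}})^{2n}\to H^{\mathrm{is}}$. At the identity, its differential has kernel $Z^1(\Gamma,\mathfrak h^{\mathrm{is}})$ and cokernel $H^2(\Gamma,\mathfrak h^{\mathrm{is}})$. By Poincar\'e duality the cokernel is the space of coinvariants, which vanishes because $\Gamma_0$ is Zariski dense in $\bH$. The implicit function theorem yields an analytic family $\rho_t\colon\Gamma\to G$ through $\rho$, with tangent space $Z^1(\Gamma,\mathfrak h^{\mathrm{is}})$ and with $\rho_t(\Gamma_0)\subset H$. Let $\overline\rho_t\colon\Gamma'\to\overline H$ be the induced family.

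Let $\Gamma_i$ be the stabilizer of $\mathfrak h_i$ in $\Gamma$. It has index at most two and contains $\Gamma'$. The natural map $H^1(\Gamma,\mathfrak h^{\mathrm{is}})\to H^1(\Gamma_i,\mathfrak h_i)$ is onto: it is the projection to a direct summand if $\Gamma_i=\Gamma$, and it is Shapiro's isomorphism otherwise. Restriction from $\Gamma_i$ to $\Gamma'$ is injective in cohomology. Computing the Euler characteristic, we obtain for the family $\overline\rho_t$
\[
\operatorname{rank}\kappa_i=\dim H^1(\Gamma_i,\mathfrak h_i)\geq2\dim\mathfrak h_i\geq2\dim\F_i\geq\dim\F_1+\dots+\dim\F_i.
\]
By Theorem \ref{thm:unstable}, there are arbitrarily small $t$ for which $\overline\rho_t$ sends a non-trivial element $\gamma\in\Gamma'$ to an elliptic element. Since $H\to\overline H$ is proper, $\rho_t(\gamma)$ is elliptic as well. Thus $\rho_t$ is not discrete and faithful.
\end{proof}

\end{document}
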